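# Fracture of Dynamic Fiber Bundles as a Diffusion Process: Error Bounds at Every Loading Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bundle of $N$ brittle viscoelastic fibers can be simulated exactly by a jump process with $N$ steps, or approximately by a deterministic mean damage equation. The accuracy of the second description has so far been tested only numerically. We determine it for equal load sharing under a load ramp, including inertia and unloading. The mean damage error is of order $N^{-1/2}$, uniformly down to zero loading rate, and this order is sharp. We then construct a closed-form diffusion model that reproduces the load–strain curve and failure load of an individual sample with error $O(N^{-1}\log N)$, again uniformly in the rate. Finally, we identify a critical loading rate of order $1/N$. At this rate the $N^{-2/3}$ correction to the strength follows a universal one-parameter law, which joins the static law of Daniels to the Airy delay of a deterministic fold.

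---

The strength of a disordered material varies from sample to sample and depends on how fast the load is applied. Fiber bundle models display both effects. Visell and Millet [1] wrote the failure sequence of a bundle with mass and damping as an exact jump process. They also replaced the number of survivors by its expectation, and their simulations found that this changes the critical load by less than 2%.

Our main contribution is a stochastic model whose error is smaller than that of the mean damage model by a factor $N^{-1/2}\log N$, together with a proof that holds for all ramp rates below any fixed bound. We also derive the limit laws of the fluctuations that the mean damage model omits. The difficulty is that a slow test lasts a long time and passes through an instability. Gronwall's inequality then gives constants exponential in the inverse rate, while inertia rules out a global comparison principle.

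The sharpest earlier results concern the static bundle. Its strength is asymptotically normal [2], with an $N^{-2/3}$ correction governed by the maximum of a Brownian motion minus a parabola [3–6]. Barbour [4] obtained logarithmically accurate approximations for this type of maximum. For massless viscoelastic fibers under constant supercritical load, Kun et al. [7] derived a $1/N$ correction to the mean lifetime. Dynamic bundles have also been studied through reliability bounds [8], simulations of relaxation times [9], and thermally activated breaking [10]. To our knowledge, no error bound uniform in the rate, and no limit law joining static and dynamic strength, was known for the model of [1].

In that model the thresholds $\xi_i$ are independent, with distribution function $P$ and density $p$. Under the total load $F=N\varepsilon t$, the strain obeys

$$m\ddot x+[b_R+b_F\,n(x^*)]\,\dot x+k\,n(x^*)\,x=\varepsilon t,\qquad x^*(t)=\max_{t'\le t}x(t'),\tag{1}$$

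with $x(0)=\dot x(0)=0$. Here $m,b_R,k>0$ and $b_F\ge0$. The *profile* $n$ is the surviving fraction. The exact model and the mean damage model correspond to

$$n_N(x)=N^{-1}\#\{i:\xi_i>x\},\qquad \bar n(x)=1-P(x).\tag{2}$$

Solutions have absolutely continuous velocity and satisfy (1) almost everywhere. If a profile admits several solutions, our bounds hold for each of them.

The bundle fails at the first time $T$ at which $x$ reaches a fixed strain $L$. Its failure load per fiber is $\Sigma[n]=\varepsilon T$. Let $d(n,n')$ be the Hausdorff distance between the load–strain curves $\{(x(t),\varepsilon t):t\le T\}$ of two profiles. In particular, $|\Sigma[n]-\Sigma[n']|\le d(n,n')$.

Each profile has a static curve $S(x)=kxn(x)$ and a damping $b(x)=b_R+b_Fn(x)$, which carry the same accents and subscripts as $n$. We assume:

- $P(0)=0$, and $p$ is continuous on $[0,L]$.
- $\bar S'>0$ on $[0,x_c)$ and $\bar S'<0$ on $(x_c,L]$, where $0<x_c<L$.
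- $\bar S$ is $C^2$ near $x_c$, with $\kappa=-\bar S''(x_c)/2>0$.
- $L\bar S(L)\le\int_0^L\bar S$, so that $L$ lies well beyond the peak.

Write $\sigma_c=\bar S(x_c)$, $P_c=P(x_c)$ and $b_c=\bar b(x_c)$. Rates range over $0<\varepsilon\le\varepsilon_1$, with $\varepsilon_1$ arbitrary. Constants $C,c>0$ may depend on $\varepsilon_1$, but never on $\varepsilon$ or $N$.

**Stochastic process formulation:** Let $B$ be a Brownian bridge on $[0,1]$, and let $B_M$ be its linear interpolation at the points $j/M$. The node values are generated from independent standard normal variables $g_j$ by

$$B(\tfrac jM)=\frac{M-j}{M-j+1}\,B(\tfrac{j-1}M)+\sqrt{\frac{M-j}{M(M-j+1)}}\;g_j,\qquad B(0)=0.\tag{3}$$

Our reduced model is (1) with the profile

$$n_{N,M}(x)=1-P(x)+N^{-1/2}B_M(P(x)).\tag{4}$$

The case $M=1$ is the mean damage model. For $M=\infty$, where $B_\infty=B$, the profile is a diffusion in the maximal strain:

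$$dn=-\frac{p(x)}{1-P(x)}\,n\,dx+\sqrt{\frac{p(x)}N}\;dW(x),\qquad n(0)=1.\tag{5}$$

**Theorem 1.** *Fix $A>0$. The thresholds and $B$ can be coupled so that, for all large $N$ and each $1\le M\le\infty$, with probability at least $1-N^{-A}$,*

$$\sup_{0<\varepsilon\le\varepsilon_1}d(n_N,n_{N,M})\le C_A\left(\sqrt{\frac{\log N}{MN}}+\frac{\log N}N\right).\tag{6}$$

*For the mean damage model and $0<z\le c\sqrt N$,*

$$\Pr\Big\{\sup_{0<\varepsilon\le\varepsilon_1} d(n_N,\bar n)>Cz/\sqrt N\Big\}\le2e^{-2z^2}.$$

**Mean field approximation:** The error of the mean damage model has an explicit law. Along its solution $x(t)$, define a weight $w$ by

$$m\ddot w-\bar b(x)\dot w+\bar S'(x)w=0,\qquad w(T)=0,\quad \dot w(T)=-\frac{\varepsilon}{m\dot x(T)}.\tag{7}$$

With $\xi$ drawn from $P$, put

$$\omega_\varepsilon^2=\operatorname{Var}\int_0^Tw\,(kx+b_F\dot x)\,\mathbf 1\{\xi>x(t)\}\,dt.\tag{8}$$

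**Theorem 2.** *Suppose the mean damage velocity is positive on $(0,T]$ for all $\varepsilon\le\varepsilon_1$. This holds if $\varepsilon_1$ is small, and for every $\varepsilon_1$ if $b_R^2\ge4mk$. Then*

$$\sqrt N\,\big(\Sigma[n_N]-\Sigma[\bar n]\big)/\omega_\varepsilon$$

*converges to a standard normal variable in Kolmogorov distance, uniformly in $\varepsilon\le\varepsilon_1$. Moreover $c\le\omega_\varepsilon\le C$, and $\omega_\varepsilon\to\omega_0=kx_c\sqrt{P_c(1-P_c)}$ as $\varepsilon\to0$.*

No deterministic model can therefore improve on the order $N^{-1/2}$.

The next correction comes from the neighborhood of the peak. Its strain scale, load scale and dimensionless rate are

$$\ell=\Big(\frac{k\sigma_c}{\kappa^2N}\Big)^{1/3},\qquad \phi=\kappa\ell^2,\qquad \lambda_N=\frac{b_c\,\varepsilon N}{k\sigma_c}.\tag{9}$$

Thus $\lambda_N$ is $N$ times the ratio of the relaxation time $b_c/k$ to the loading time $\sigma_c/\varepsilon$.

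Let $W$ be a standard two-sided Brownian motion, put $Y(y)=W(y)-y^2$, and consider

$$\lambda\,\frac{dy}{ds}=s-Y(y).\tag{10}$$

This is an ABBM-type equation [11] whose frozen random force has a parabolic mean. Call a solution *admissible* if it increases from an interval $(-\infty,\Psi)$ onto $\mathbb R$ and its inverse satisfies $\limsup_{y\to-\infty}s(y)/y^2<0$.

We show below that, for each $\lambda>0$, there is almost surely exactly one admissible solution. Denote its blow-up point by $\Psi_\lambda$, and set $\Psi_0=\max Y$. Let $-a_1\approx-2.338$ be the first zero of the Airy function $\mathrm{Ai}$.

**Theorem 3.** *Suppose $\lambda_N\to\lambda\in[0,\infty)$. Then, in distribution,*

$$\left(\frac{S_N(x_c)-\sigma_c}{\omega_0N^{-1/2}},\ \frac{\Sigma[n_N]-S_N(x_c)}{\phi}\right)\to(G,\Psi_\lambda),$$

*where $G$ is standard normal and independent of $\Psi_\lambda$. Furthermore,*

$$\mathbb E\,\Sigma[n_N]=\sigma_c+\phi\,\big(\mathbb E\Psi_\lambda+o(1)\big),\qquad \Sigma[\bar n]=\sigma_c+\phi\,\big(a_1\lambda^{2/3}+o(1)\big),$$

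*and $\mathbb E\Psi_\lambda>a_1\lambda^{2/3}$. In probability, $\Psi_\lambda\to\Psi_0$ as $\lambda\to0$, and $\lambda^{-2/3}\Psi_\lambda\to a_1$ as $\lambda\to\infty$.*

The two ends of this family are the static law [3–6] and the classical delay at a slowly crossed fold [12]. The mass drops out of the limit. At every finite $\lambda$, the mean damage model underestimates the average strength by an amount of order $N^{-2/3}$.

**Uniform distribution:** For thresholds uniform on $[0,1]$, take $L=1$. Then

$$\sigma_c=\omega_0=\frac k4,\qquad \phi=k\,(4N)^{-2/3},\qquad \lambda_N=\frac{(4b_R+2b_F)\,\varepsilon N}{k^2}.$$

**Weibull distribution:** For $P(x)=1-e^{-(x/\alpha)^\nu}$ with $\nu\ge1$, any sufficiently large $L$ is allowed. Here $x_c=\alpha\nu^{-1/\nu}$ and $\sigma_c=kx_ce^{-1/\nu}$, while

$$\omega_0=\sigma_c\sqrt{e^{1/\nu}-1},\qquad \phi=\sigma_c\big(2e^{2/\nu}/\nu\big)^{1/3}N^{-2/3}.$$

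For the values $\nu=4$ and $N=2000$ used in [1], the relative scatter $\omega_0/(\sigma_c\sqrt N)$ is about 1.2%.

**Constitutive behavior:** All three theorems rest on a deterministic estimate. Call a profile $\tilde n$ *$\eta$-regular* if it is $C^1$ and $\|\tilde n-\bar n\|_{C^1}\le\eta$. When needed, such profiles are extended slightly beyond $[0,L]$.

**Proposition 4.** *There are $\eta,C>0$ with the following property. Let $\tilde n$ be $\eta$-regular, and let $n$ be a Borel profile with $\|n-\tilde n\|_\infty\le\delta\le\eta$. Then, for all $\varepsilon\le\varepsilon_1$, the bundle with profile $n$ fails and $d(n,\tilde n)\le C\delta$.*

*Proof.* Put $\beta=b_R/2$. Choose $0<x_1<x_2<x_c$ such that $\bar S'\le b_R^2/(16m)$ on $[x_1,L]$. For small $\eta$, every damping value $b$ that occurs is at least $3b_R/4$. Hence

$$\tilde S'(x)\le\beta(b-\beta)/m\qquad(x\ge x_1).\tag{11}$$

Near and beyond the peak the bundle is therefore overdamped, whatever its mass.

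Before the peak we use the matrices

$$\mathsf A(x)=\begin{pmatrix}-\bar b(x)/m&1/m\\-\bar S'(x)&0\end{pmatrix},\qquad 0\le x\le x_2.$$

They have negative trace and positive determinant, which gives the following standard fact.

> **(L)** If $x(t)\in[0,x_2]$ moves slowly enough, and a matrix $\mathsf A_t$ stays close enough to $\mathsf A(x(t))$, then the propagator of $\dot Z=\mathsf A_tZ$ satisfies $\|U(t,t')\|\le Ce^{-c(t-t')}$ for $t\ge t'$.

To see this, choose $T_0$ with $\|e^{T_0\mathsf A(x)}\|\le1/4$ for all $x\le x_2$. Uniform continuity and Gronwall's inequality then bound the propagator over each window of length $T_0$ by $1/2$.

Steps 1–4 treat $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small. Write

$$\mu=\varepsilon+\delta,\qquad v=\dot x,\qquad f=\varepsilon t-\tilde S(x^*),\qquad u=f-\beta v.$$

*Step 1: loading runs.* On a time interval where $x=x^*$, we have $v\ge0$ and

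$$m\dot v=f-bv+g,\qquad \dot f=\varepsilon-\tilde S'(x)v,\qquad |g|\le kL\delta.\tag{12}$$

For $x\ge x_1$, (11) gives

$$\dot u=\varepsilon+\Big[\frac{\beta(b-\beta)}m-\tilde S'\Big]v-\frac\beta m(u+g)\ \ge\ \varepsilon-\frac\beta m(u+kL\delta).\tag{13}$$

Suppose the run starts with $|v|+|f|\le C_0\mu$. By (L), $|v|+|f|\le C\mu$ while $x\le x_2$. This bound itself keeps the speed small enough for (L) to apply. Beyond $x_2$, (13) preserves $u\ge-C\mu$. Thus $f\ge-C\mu$ throughout the run.

*Step 2: unloading resets the state.* Consider a maximal interval on which $x<x^*$. It begins at a time $t_0$ with $v=0$. On it, $z=x-x^*$ solves

$$m\ddot z+b\dot z+k_*z=-a+\varepsilon(t-t_0),$$

where $b$, $k_*=kn(x^*)$ and $a=k_*x^*-\varepsilon t_0$ are constant. Necessarily $a>0$. Assume for the moment that $k_*\ge k_0:=\bar S(x_1)/(2L)$.

Let $\gamma$ be the response of this oscillator to a unit step, and let $\gamma_1$ be the time integral of $\gamma$. Then $z=-a\gamma+\varepsilon\gamma_1$. The identity

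$$\tfrac12m\dot\gamma^2+\tfrac12k_*\gamma^2+b\int\dot\gamma^2=\gamma$$

shows that $\gamma>0$ at positive times. The interval ends after a finite time $\theta$, when $a\gamma=\varepsilon\gamma_1$. The velocity and net force at that moment are

$$v=\varepsilon\big(\gamma-\gamma_1\dot\gamma/\gamma\big),\qquad -a+\varepsilon\theta=\varepsilon\big(\theta-\gamma_1/\gamma\big).$$

Both brackets are bounded, uniformly in $\theta$, $b$ and $k_*$. Indeed, $\gamma\sim\theta^2/2m$ near zero, while $\gamma\to1/k_*$ and $\dot\gamma\to0$ exponentially at infinity. So the interval ends with $|v|+|f|\le C_0\mu$, *whatever the value of $a$*.

By continuity, this bound holds on the closure of the set consisting of $0$ and all such end times. Every time with $x=x^*$ belongs to a run that starts at the last preceding point of this closure. Step 1 therefore gives $f\ge-C\mu$ at all such times. Hence $a\le C\mu$ for every unloading interval, and during unloading

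$$x^*-x+|v|\le C\mu.$$

It remains to justify $k_*\ge k_0$. This is immediate when $x^*\le x_1$, which suffices to give $f\ge-C\mu$ at the first passage of $x_1$. From then on $\varepsilon t\ge\bar S(x_1)/2$, and $a>0$ implies $k_*\ge k_0$.

*Step 3: no unloading occurs if $\varepsilon>K\delta$, with $K$ large.* Fix a large time $T_1$. On $[0,T_1]$, the function $x/\varepsilon$ solves a linear equation with forcing $t$ and with coefficients close to $m$, $\bar b(0)$ and $k$. Its derivative is $(t^2/2m)(1+O(t))$ near zero, and is otherwise close to a positive step response. So $v>0$ on $(0,T_1]$.

For later times in the first run with $x\le x_2$, apply variation of constants to (12) over $[t-T_1,t]$. Step 1 and (L) give

$$\frac{(v,f)}\varepsilon=\frac{(1,\bar b(x))}{\bar S'(x)}+O(e^{-cT_1})+O(1/K)+o(1),$$

where $o(1)$ refers to $\eta,\varepsilon_0\to0$. Taking $T_1$ and $K$ large, and then $\eta$ and $\varepsilon_0$ small, gives $u,v\ge c\varepsilon$.

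Beyond $x_2$, (13) preserves $u\ge c\varepsilon$ for small $c$ and large $K$. The equation $m\dot v=u+g-(b-\beta)v$ then preserves $v\ge c'\varepsilon$. The first run therefore lasts until failure.

In particular, the solution $\tilde x$ with profile $\tilde n$, for which $\delta=0$, is increasing. It satisfies $\tilde u,\tilde v\ge c\varepsilon$ after time $T_1$, so its failure time obeys $\varepsilon\tilde T\le C$.

*Step 4: comparison with shifted solutions.* Steps 2 and 3 give $x^*-x\le C\delta$ in all cases. The velocity is bounded while $\varepsilon t\le\varepsilon\tilde T+1$, and we need only these times. Consequently

$$m\ddot x+\tilde b(x)\dot x+\tilde S(x)=\varepsilon t+g(t),\qquad |g|\le C_1\delta,\tag{14}$$

whereas $\tilde x$ solves (14) with $g=0$.

Let $\Phi'=\tilde b$, and put $e=x-\tilde x$ and $e_2=m\dot e+\Phi(x)-\Phi(\tilde x)$. Then

$$m\dot e=e_2-\langle\tilde b\rangle e,\qquad \dot e_2=-\langle\tilde S'\rangle e+g,\tag{15}$$

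where the brackets denote averages between $x$ and $\tilde x$. By (L) and a continuity argument, $|e|+|e_2|\le C\delta$ up to the time $t_*$ at which $\tilde x=x_2$.

After $t_*$, use the variable $q=m\dot x+\Phi(x)-\beta x$. Equation (14) becomes

$$m\dot x=q-\Phi(x)+\beta x,\qquad \dot q=\varepsilon t+g-\tilde S(x)-\frac\beta m\big(q-\Phi(x)+\beta x\big).$$

By (11), the off-diagonal derivatives of this system are nonnegative for $x\ge x_1$. It therefore preserves the componentwise order. Orders of this kind for overdamped inertial systems appear in [13].

Set $\tau=C_2\delta/\varepsilon$. The shifted functions $\tilde x(t\pm\tau)$ solve (14) with $g=\pm C_2\delta$. They stay above $x_1$ for $t\ge t_*$, because $\tilde v\le C\varepsilon$ before $t_*$ and $\delta$ is small.

Since $\dot{\tilde x}\ge c\varepsilon$ and $\dot{\tilde q}=\tilde u\ge c\varepsilon$, each shift moves both coordinates by at least $cC_2\delta$. For large $C_2$, the shifted solutions therefore enclose $(x,q)$ at time $t_*$, and their forcings enclose $g$. It follows that

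$$\tilde x(t-\tau)\le x(t)\le\tilde x(t+\tau)\qquad(t\ge t_*),$$

each inequality holding until one of its sides reaches $L$. Thus $|T-\tilde T|\le\tau$ and $d(n,\tilde n)\le C\delta$.

*Step 5: rates $\varepsilon_0\le\varepsilon\le\varepsilon_1$.* For $n=\bar n$ or $n=n_N$, multiplying (1) by $v$ and integrating gives

$$\frac m2v^2+\frac k2n(x^*)x^2-\frac k2\int_0^{x^*}y^2\,dn(y)+\int_0^tbv^2=\varepsilon tx-\varepsilon\int_0^tx.\tag{16}$$

The left side is nonnegative, so $x$ cannot return to zero. Also $m\dot v\ge\varepsilon t-kL-bv$, so failure occurs within a bounded time after the load reaches $kL+1$. In particular, $\Sigma[\bar n]$ and $\Sigma[n_N]$ are bounded by a constant at every rate.

For $\bar n$, equation (16) at time $T$ yields $\varepsilon TL>\int_0^L\bar S\ge L\bar S(L)$. If $v(T)$ were zero, we would have $\ddot x(T)>0$, and $x$ would have exceeded $L$ just before $T$. Hence $v(T)>0$. By compactness, this crossing is uniformly transversal for $\varepsilon\in[\varepsilon_0,\varepsilon_1]$.

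The map $x\mapsto x^*$ is 1-Lipschitz in the supremum norm, so Gronwall's inequality applies to (1) on bounded time intervals. Comparing $\tilde n$ with $\bar n$ shows that $\tilde x$ crosses $L$ transversally when $\eta$ is small. Comparing $n$ with $\tilde n$ gives $|x-\tilde x|\le C\delta$, and hence $|T-\tilde T|\le C\delta$. ∎

*Proof of Theorem 1.* The Dvoretzky–Kiefer–Wolfowitz–Massart inequality [14] states that

$$\Pr\{\|n_N-\bar n\|_\infty>z/\sqrt N\}\le2e^{-2z^2}.$$

Proposition 4 with $\tilde n=\bar n$ gives the second assertion.

For (6), we use the Komlós–Major–Tusnády theorem [15]. It provides a coupling with

$$\Pr\{\|n_N-n_{N,\infty}\|_\infty>(C\log N+z)/N\}\le Ce^{-cz}.$$

For each $\zeta\in[1/N,1]$, Gaussian tail bounds show that $B$ oscillates by at most $C_A\sqrt{\zeta\log N}$ on all intervals of length $\zeta$, except with probability $N^{-A-1}$. Extend $B$ by zero beyond $1$, and define

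$$\tilde n(x)=\bar n(x)+\frac1{\zeta\sqrt N}\int_0^\zeta B\big(P(x)+u\big)\,du.$$

On these events,

$$\|\tilde n-\bar n\|_{C^1}\le C_A\sqrt{\frac{\log N}{N\zeta}},\qquad \|\tilde n-n_N\|_\infty\le C_A\Big(\sqrt{\frac{\zeta\log N}N}+\frac{\log N}N\Big).\tag{17}$$

Take $\zeta=C'\log N/N$, with $C'$ large enough to make $\tilde n$ $\eta$-regular. The oscillation bound at scale $\max(1/M,1/N)$ controls $B-B_M$. So both $n_N$ and $n_{N,M}$ differ from $\tilde n$ by at most the right side of (6). Apply Proposition 4 to each and use the triangle inequality. ∎

**Gaussian fluctuations:** From now on take $\zeta=N^{-1/2}$ in (17). With probability at least $1-N^{-1}$, the profile $\tilde n$ is $o(1)$-regular and

$$\Sigma[n_N]-\Sigma[\tilde n]=O\big(N^{-3/4}\sqrt{\log N}\big)=o(\phi).$$

It therefore suffices to study the smooth profile $\tilde n$.

*Proof of Theorem 2.* Step 3 verifies the hypothesis for small $\varepsilon_1$. If $b_R^2\ge4mk$, then $\bar S'\le k$ makes (11) valid for $\bar n$ on all of $[0,L]$. Inequality (13) with $\delta=0$ then keeps $u$ and $v$ positive.

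Put $h=\tilde n-\bar n$ and $n_\theta=\bar n+\theta h$, for $0\le\theta\le1$. These profiles have increasing solutions. For small rates this is Step 3. For the remaining rates it follows from the hypothesis, the expansion near $t=0$ in Step 3, and continuity.

Define $w$ by (7), using the coefficients and solution belonging to $n_\theta$. Let $U$ be the propagator of the linearized system (15). Equation (7) is its adjoint, so

$$\mathbf w(t):=(-m\dot w,\,w)=\frac\varepsilon{v(T)}\,(1,0)\,U(T,t).$$

Differentiating in $\theta$ produces the forcing $g=-(kx+b_Fv)h$, and changes the failure time by $-e(T)/v(T)$. Hence

$$\frac d{d\theta}\Sigma[n_\theta]=\int_0^Tw\,(kx+b_Fv)\,h(x)\,dt.\tag{18}$$

It suffices to consider sequences of rates that converge.

Suppose first that $\varepsilon$ tends to a positive limit. Then $x$, $v$, $w$ and $T$ converge to their mean damage values, uniformly in $\theta$. Also $\sqrt Nh-B\circ P\to0$ uniformly. By (18), $\sqrt N(\Sigma[\tilde n]-\Sigma[\bar n])$ is asymptotic to

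$$\int_0^Tw\,(kx+b_Fv)\,B(P(x))\,dt.$$

This variable is Gaussian with variance (8), because $B(P(x))$ and $\mathbf 1\{\xi>x\}$ have the same covariance function. The variance is continuous in $\varepsilon$. It is positive, since $w$ has isolated zeros and $p(x_c)>0$.

Now suppose $\varepsilon\to0$. We show that $w\,dt$ concentrates at the peak. The pair $(v,f)$ solves the linearized system with forcing $g=\varepsilon$ and zero initial data. Therefore

$$\varepsilon\int_0^tw=(\beta w-m\dot w)\,v+wu.\tag{19}$$

At $t=T$ this gives $\int_0^Tw=1$.

For $x\ge x_1$, the order preservation of Step 4 gives $w\ge0$ and $\beta w-m\dot w\ge0$. The left side of (19) is then at most $\varepsilon$. Since $u,v\ge c\varepsilon$, we obtain $|\mathbf w|\le C$ in this region.

Fix a small $r>0$ and consider three ranges of strain.

1. *Below $x_c-r$.* Apply Step 1 with $x_2=x_c-r/2$. Passing from $x_c-r$ to $x_c-r/2$ takes a time at least $c_r/\varepsilon$. By (L), $\mathbf w$ decays backward in time, so this range contributes at most $C_re^{-c_r/\varepsilon}$ to $\int|w|$.

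2. *Above $x_c+r$.* Since $f>0$ at $x_c$, we have $f\ge c_r$ here. The remaining time is at most $C_r$, and $v(T)\ge c_r$. Equation (7) gives $|w|\le C_r\varepsilon$.

3. *Within $r$ of $x_c$.* Failure follows in bounded time once the load exceeds $\max S_\theta$ by a fixed amount. So $\Sigma[n_\theta]\le\sigma_c+o(1)$, and $\beta v\le f\le Cr+o(1)$ in this range.

Integrating (18) over $\theta$ now gives

$$\Sigma[\tilde n]-\Sigma[\bar n]=kx_ch(x_c)+O\Big((r+o(1))\|h\|_\infty+\sup_{|x-x_c|\le r}|h(x)-h(x_c)|\Big).$$

Multiply by $\sqrt N$, let $N\to\infty$, and then let $r\to0$. The limit is $kx_cB(P_c)$, which has variance $\omega_0^2$. The same concentration at $\theta=0$ shows that $\omega_\varepsilon\to\omega_0$. ∎

**Critical fluctuations:** We first compare solutions of (10), written as functions $s(y)$. An admissible solution satisfies $s\ge Y$ and $(s-Y)\,ds=\lambda\,dy$, as an identity of measures.

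**Lemma 5.** *Let $Y_1\le Y_2$ be continuous, with $Y_2\ge-C(1+y^2)$. Let $s_1$ be admissible for $Y_1$. Let $s_2\ge Y_2$ be continuous and nondecreasing, with $(s_2-Y_2)\,ds_2\ge\lambda\,dy$. Then $s_1\le s_2$. In particular, admissible solutions for $Y_2$ are unique.*

*Proof.* Put $\Delta=s_1-s_2$ and $V=s_1-Y_1$. Where $\Delta>0$, we have $V\ge\Delta+(s_2-Y_2)>0$. Hence $s_1'=\lambda/V$ and $V\,ds_2\ge\lambda\,dy+\Delta\,ds_2$. Using $ds_2\ge\lambda\,dy/V$ in the last term gives

$$d\Delta\le-\frac{\lambda\Delta}{V^2}\,dy=-\frac{(s_1')^2}\lambda\,\Delta\,dy.$$

If $\Delta(y_0)>0$, then $\Delta$ is positive on $(-\infty,y_0]$. By the Cauchy–Schwarz inequality and admissibility, for large $R$,

$$\Delta(-R)\ge\Delta(y_0)\exp\frac{[s_1(y_0)-s_1(-R)]^2}{\lambda(y_0+R)}\ge\Delta(y_0)\,e^{cR^3}.$$

This contradicts $\Delta(-R)\le-Y_2(-R)\le C(1+R^2)$. ∎

*Proof of Theorem 3.* Rescale the solution with profile $\tilde n$ by

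$$x=x_c+\ell y,\qquad \varepsilon t=\tilde S(x_c)+\phi s,\qquad Y_N(y)=\frac{\tilde S(x)-\tilde S(x_c)}\phi.$$

Then $f=\phi\,(s-Y_N(y))$, $\lambda_N=b_c\varepsilon\ell/\phi^2$, and $\varepsilon/\phi\to0$.

*The landscape.* Up to a uniform $o(1)$, we have $Y_N=(\bar S(x)-\sigma_c)/\phi+\Xi_N$, where

$$\Xi_N(y)=\frac k{\phi\sqrt N}\big[xB(P(x))-x_cB(P_c)\big].$$

The condition $\bar S'(x_c)=0$ gives $k^2x_c^2p(x_c)=k\sigma_c$, and (9) gives $N\phi^2=k\sigma_c\ell$. Thus $\Xi_N$ converges in law, locally uniformly, to a standard two-sided Brownian motion. Its covariance with $B(P_c)$ is $O(\sqrt\ell)$ for fixed $y$. Consequently $Y_N\to Y$ in law, independently of the limit $G$.

Doob's inequality gives $\mathbb E\sup_{|y|\le R}\Xi_N^2\le CR$. Also $\bar S(x)\le\sigma_c-c(x-x_c)^2$. Applying Chebyshev's inequality at the radii $2^j\sqrt z$ and summing over $j\ge0$, we obtain random constants $H_N\ge1$ with

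$$Y_N(y)\le H_N-cy^2,\qquad \Pr\{H_N>z\}\le Cz^{-3/2}.\tag{20}$$

*Transit times.* Suppose that $s-Y_N(y)\ge\rho(y)>0$ during some period, where $|\rho'|\le C/\ell$. The ratio $z=v/(\phi\rho)\ge0$ satisfies

$$\dot z\ge(1-bz)/m-Cz^2.$$

It therefore exceeds a positive constant after a bounded time, and stays above it. During that period, $s$ increases by at most $C(\varepsilon/\phi+\lambda_N\int dy/\rho)$.

Let $s_N(y)$ be the scaled load at strain $y$, and let $s_N^f$ be its value at failure. Step 3 gives $s_N\ge Y_N$ for $x\ge x_1$. The transit estimate yields three further bounds:

$$0\le s_N^f-\max Y_N\le a+\frac{C\varepsilon}\phi+C\lambda_N\int\frac{dy}{a+(cy^2-H_N)_+}\qquad(a>0),\tag{21}$$

$$s_N(y)\le H_N-\tfrac c2y^2+C\qquad(y\le-1),\tag{22}$$

$$s_N^f-s_N(R)\le C\big(\varepsilon/\phi+\lambda_N/R\big)\qquad(cR^2\ge2H_N).\tag{23}$$

For (21), start at the load $\max Y_N+a$ and take $\rho$ to be the denominator. For (22), start at the load $H_N-cy^2/2$ and take $\rho(y')=cy'^2/2$ on $y'\le y$. For (23), take $\rho=cy^2/2$ and use $s_N(0)\ge0$.

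*The limit.* By Skorokhod's representation, we may assume along a subsequence that $Y_N$ and $H_N$ converge almost surely. If $\lambda=0$, then (21) gives $s_N^f\to\Psi_0$.

Let $\lambda>0$. For $|y|\le R$, (21) implies $\beta v\le f\le C_R\phi$. The inverse functions $y_N(s)$ are therefore uniformly Lipschitz there. Integrate $\frac d{dt}(mv+\Phi(x))=f$ between two times in this range:

$$\lambda_N(1+o(1))\,\big[y_N(s')-y_N(s)\big]+O(\varepsilon/\phi)=\int_s^{s'}\big(s''-Y_N(y_N(s''))\big)\,ds''.$$

The inertial term is the one of order $\varepsilon/\phi$.

Helly's theorem and the Arzelà–Ascoli theorem give a further subsequence on which $y_N$ converges to a nondecreasing solution of (10). No solution of (10) is constant on an interval. The bounds $Y_N\le s_N\le s_N^f$, together with (21) and (22), show that this limit is admissible.

By (23), $s_N^f$ converges to its blow-up point. Lemma 5 makes the limit unique. This proves both the existence of $\Psi_\lambda$ and the joint convergence.

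*The means.* With $a=1$, (21) gives $0\le s_N^f\le CH_N$. By (20), these variables are uniformly integrable. The exceptional event contributes $O(1/N)=o(\phi)$ to the mean, since $\Sigma[n_N]\le C$ by Step 5. As $\mathbb ES_N(x_c)=\sigma_c$, the formula for $\mathbb E\Sigma[n_N]$ follows.

The same argument with $W=0$ treats $\bar n$. In that case the admissible solution is

$$y=\lambda^{1/3}\,\frac{\mathrm{Ai}'(-s\lambda^{-2/3})}{\mathrm{Ai}(-s\lambda^{-2/3})},$$

which blows up at $s=a_1\lambda^{2/3}$.

*The two ends.* Equation (10) gives, for every $a>0$,

$$\Psi_0\le\Psi_\lambda\le\Psi_0+a+\lambda\int\frac{dy}{a+\Psi_0-Y(y)}.$$

Hence $\Psi_\lambda\to\Psi_0$ as $\lambda\to0$.

For each $\theta\in(0,1)$, there is an almost surely finite $H$ with $|W(y)|\le H+\theta y^2$. Lemma 5 and the rescaled Airy solution give

$$-H+a_1\lambda^{2/3}(1+\theta)^{-1/3}\le\Psi_\lambda\le H+a_1\lambda^{2/3}(1-\theta)^{-1/3}.$$

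Letting $\lambda\to\infty$ and then $\theta\to0$ proves the other limit.

*The bias.* The inequality $\mathbb E\Psi_0>0$ is clear, so let $\lambda>0$. Let $s_\pm$ and $s_0$ be the solutions for $\pm W$ and for $0$, and put $V_\pm=s_\pm\mp W+y^2$ and $V_0=s_0+y^2$.

By convexity of $1/V$, the average $\bar s=(s_++s_-)/2$ satisfies $(\bar s+y^2)\,d\bar s\ge\lambda\,dy$. Lemma 5 gives $\Delta=\bar s-s_0\ge0$, and then

$$d\Delta\ge-\lambda\Delta\,V_0^{-2}\,dy.$$

Here $V_0>0$, and $V_0^{-2}$ is integrable at $+\infty$. So $\Delta(\infty)=0$ would force $\Delta\equiv0$.

Strict convexity would then give $V_+=V_-$, that is, $2W=s_+-s_-$. This is impossible, because $W$ has unbounded variation on every interval. Thus $\Delta(\infty)>0$ almost surely. Since $W$ and $-W$ have the same law, $\mathbb E\Psi_\lambda>a_1\lambda^{2/3}$. ∎

The models (4) connect mean damage theory to a diffusion that follows the exact bundle within $O(N^{-1}\log N)$. When $\varepsilon N$ is bounded, the law of the failure load reduces further to the two independent variables $G$ and $\Psi_\lambda$. Our proofs use equal load sharing, a linear ramp and positive residual damping. They do not address the local load sharing extension proposed in [1], or the undamped bundle, for which both (L) and (11) fail.
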